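\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem,hyperref}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\iPerf}{\mathit{Perf}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\fb}{\widehat{\partial}}
\newcommand{\Xb}{\mathfrak{X}}
\newcommand{\Xh}{\widehat{\mathfrak{X}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\pf}{\noindent\textit{Proof:} }
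\newcommand{\pfl}{\noindent\textit{Proof of the lemma:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Representability of the restriction of flat connections to the formal boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth non-proper variety over a field of characteristic zero. Pantev and To\"en constructed a restriction map $\Res:\Vect^\nabla(X)\to\Vect^\nabla(\fb X)$ from flat bundles on $X$ to flat bundles on its formal boundary, and showed that its geometric fibers are quasi-algebraic spaces.

We prove two results about the morphism $\Res$ itself. The first is that it is representable by separated derived algebraic spaces, over an arbitrary base. The second is that, over a noetherian base, it is locally of finite presentation above every Fredholm family. For families coming from $X$ this condition is also necessary. Along the way we show that every perfect complex on $\fb X$ is extendable.
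\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This work continues the study, begun in \cite{pt}, of flat connections on a smooth non-proper variety $X$ of dimension $d$. The main object of \cite{pt} is the restriction to the formal boundary
$$\Res:\Vect^\nabla(X)\longrightarrow\Vect^\nabla(\fb X).$$
In general neither side is algebraic. The map carries a Lagrangian structure, and by \cite[Theorem 2]{pt} its fibers over field valued points are derived \emph{quasi-algebraic} spaces, which have an atlas only generically. Whether these fibers are algebraic is left open there.

Symplectic leaves are obtained by pulling $\Res$ back along families of connections at infinity (see \cite[Section 5]{ptbetti}), so one wants to understand all base changes of $\Res$. For a connective cdga $B$ and $V\in\Vect^\nabla(\fb X)(B)$ we put
$$\Vect^\nabla_V(X):=\Vect^\nabla(X)\times_{\Vect^\nabla(\fb X)}\Spec B.$$
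Its points are pairs $(E,\alpha)$, where $E$ is a flat bundle on $X$ and $\alpha:V\simeq\Res(E)$. Our first result has no hypothesis on $B$ or $V$.

\begin{introthm}\label{T1}
The morphism $\Res$ is representable: every $\Vect^\nabla_V(X)$ is a separated derived algebraic space. Its cotangent complex relative to $B$ at $(E,\alpha)$ is $\HH_{DR}(X,\End E)[2d-1]$.
\end{introthm}

The morphism $\Res$ is not locally of finite presentation, already for $X=\mathbb A^1$. Our second result says that the only obstruction is the linear one considered in \cite{pt}. A family $V$ is \emph{Fredholm} if the de Rham cohomology of $\fb X$ with coefficients in $\End V$ is a perfect complex, universally over $B$ (Definition \ref{fred}).

\begin{introthm}\label{T2}
Assume that $\pi_0(B)$ is noetherian.
\begin{enumerate}
\item[(1)] If $V$ is Fredholm, then $\Vect^\nabla_V(X)$ is locally of finite presentation over $B$.
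\item[(2)] If $V=\Res(E)$ with $E\in\Vect^\nabla(X)(B)$, then $\Vect^\nabla_V(X)$ is locally of finite presentation over $B$ if and only if $V$ is Fredholm, if and only if $\HH_{DR}(X,\End E)$ is perfect.
\end{enumerate}
\end{introthm}

When $B$ is a field this answers the question of \cite{pt} (Corollary \ref{field}). In Theorem \ref{T2} the exponents and the irregular type may vary with the parameters, and $B$ may be non-reduced. The word ``locally'' cannot be removed (Section \ref{examples}). We do not know whether the noetherian hypothesis is needed.

The main difficulty in Theorem \ref{T1} is that $V$ need not have a locally free lattice along the boundary. We use perfect lattices instead. They are provided by the next result, which is stated as an expectation in \cite[Section 3.1]{pt}.

\begin{introthm}\label{T3}
The inclusion $\Perf^{ex}(\fb X)\subset\Perf(\fb X)$ is an equivalence. In particular $\Perf(\fb X)$ and $\Perf^\nabla(\fb X)$ do not depend on the compactification of $X$.
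\end{introthm}

The difficulty in Theorem \ref{T2} is resonance. The coefficients of $\alpha$ are determined recursively, and the recursion may introduce infinitely many denominators. If the boundary is positive in a numerical sense, properness rules this out. If it is not, we show that the decomposition of a flat bundle according to its exponents extends along the whole boundary. The Fredholm condition then controls the resonances between the summands.

Let us indicate the closest earlier work. On the punctured disc, Raskin \cite{ra} proved algebraicity of gauge quotients once enough leading terms of the connection are fixed, and showed that resonance destroys finiteness in families. Fernandez Herrero \cite{fh} proved that logarithmic connections on a curve with fixed residue classes form a stack of finite type. Mochizuki \cite{mo2} proved that flat bundles of bounded rank and irregularity form a bounded family in every dimension. This concerns points over a field and does not give representability of $\Res$. The obstruction to lattices in families was studied by Drinfeld \cite{dr}, and formal models of almost perfect complexes were constructed in \cite{hpv,ap}.

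Our proof of Theorem \ref{T3} adapts the method of Thomason and Neeman \cite{tt,ne}. For Theorem \ref{T2} we use the Kedlaya--Mochizuki theorem \cite{ke2,mo1}, a negativity argument in the style of \cite{ha}, and an intersection computation in the spirit of Kashiwara's work on quasi-unipotence \cite{ka}. We use the foundations of \cite[Sections 3--5]{pt}, but nothing from \cite[Section 6]{pt}.

\subsection*{Notations and conventions}
\addcontentsline{toc}{subsection}{Notations and conventions}

\begin{description}
\item[$k$] - a field of characteristic zero.
\item[$X$] - a connected, smooth, non-proper $k$-variety of dimension $d$. Varieties with several non-proper components are treated by taking products.
\item[$\Xb$] - a smooth compactification of $X$ whose boundary $D$ is a simple normal crossings divisor.
\item[$r$] - the rank of the bundles classified by $\Vect$ and $\Vect^\nabla$, fixed throughout.
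\item[$Y_B$] - the product $Y\times\Spec B$.
\end{description}
Complexes are graded cohomologically. Over a discrete ring, a \emph{module} is an ordinary module. References to \cite{pt} follow the version of September 2021.

\section{Preliminaries}

In this section we fix the language for sections on the formal boundary, and draw some consequences of duality.

\subsection{Sections with coefficients}\label{order}

A \emph{\bfseries chart} is an affine open $U\subset\Xb$ on which $D$ has an equation $t$. For a $B$-dg-module $M$ we set
$$\Oh_M(U)=\lim_n\big(\OO(U)/t^n\otimes_kM\big),\qquad \KK_M(U)=\Oh_M(U)[t^{-1}].$$
A $k$-linear section of $\OO(U)\to\OO(U)/t$ identifies $\KK_M(U)$ with $(\OO(U)/t\otimes_kM)((t))$, functorially in $M$. So $\KK_M(U)$ is exact in $M$.

An object of $\iPerf(\Xh_B)$, respectively of $\iPerf(\fb X_B)$, is a compatible family of perfect modules over the $\Oh_B(U)$, respectively the $\KK_B(U)$. It is a vector bundle if these modules are projective of finite rank. We write $\EE\mapsto\widehat\EE$ for completion, $P\mapsto P^o$ for inverting $t$, and $R$ for restriction from $X$ to $\fb X$. Formal gluing (\cite[Proposition 5.6]{bh} on each chart; see also \cite{hpv}) states that
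\begin{equation}\label{glue}
\iPerf(\Xb_B)\simeq\iPerf(X_B)\times_{\iPerf(\fb X_B)}\iPerf(\Xh_B),
\end{equation}
and that completion does not change the complexes supported on $D$.

For $W\in\iPerf(\fb X_B)$ put $W_M(U)=W(U)\otimes_{\KK_B(U)}\KK_M(U)$. The \v Cech complex of a finite cover by charts computes $\HH(\fb X,W;M)$. The complexes $\HH(\Xh,P;M)$ and $\HH_{DR}(\fb X,W;M)$ are defined in the same way. Since the thickenings $nD$ are proper, the complexes $\HH((nD)_B,P)$ are perfect over $B$, and therefore
\begin{equation}\label{corep}
\HH(\Xh,P;M)\simeq\mathbb R\Hom_B(Q(P),M),\qquad Q(P)=\operatorname*{colim}_n\HH((nD)_B,P)^\vee.
\end{equation}

Suppose now that $B$ and $M$ are discrete and that $W$ is a vector bundle. Write $W(U)$ as a direct summand of some $\KK_B(U)^N$. This gives each $w\in W_M(U)$ a $t$-adic \emph{\bfseries order} $v(w)\in\mathbb Z\cup\{\infty\}$. Another embedding changes $v$ by a bounded amount. Linear maps, bilinear maps and connections lower the order by a bounded amount. Injections of coefficient modules preserve the order, and elements lift along surjections with a bounded loss of order. All these bounds are independent of $M$.

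\begin{lem}\label{ident}
Let $U'\subset U$ be charts with $D\cap U$ connected and $D\cap U'\neq\varnothing$. Then $W_M(U)\to W_M(U')$ is injective, and a non-zero element of $\Oh_M(U)$ vanishes to finite order along each component of $D\cap U$. Consequently, a section of $W_M$ along a connected component of $D$ is zero if it is zero on one chart meeting that component.
\end{lem}

\pf We may assume $W$ trivial. Using linear forms $M\to k$ we may assume $M=k$. Then $\Oh_k(U)$ is a regular domain and $\Oh_k(U')$ is non-zero and flat over it. This gives injectivity, and Krull's intersection theorem gives the finiteness of the orders. \epf

\subsection{Duality and Fredholm families}

For $E\in\iPerf(X_B)$ let $\HH_c(X,E;M)$ be the fiber of $\HH(X,E)\otimes_BM\to\HH(\fb X,R(E);M)$. Define $\HH_{c,DR}$ similarly when $E$ is flat. If $E$ extends to $\EE$ on $\Xb_B$, which is always true up to a retract, formal gluing identifies $\HH_c(X,E;M)$ with $\lim_n\HH(\Xb,\EE(-nD))\otimes_BM$. The Serre and Poincar\'e dualities of \cite[Propositions 5.5 and 5.7]{pt} thus read
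\begin{align}
\HH_c(X,E;M)&\simeq\mathbb R\Hom_B\big(\HH(X,E^\vee\otimes\omega_X)[d],M\big),\label{serre}\\
\HH_{c,DR}(X,E;M)&\simeq\mathbb R\Hom_B\big(\HH_{DR}(X,E^\vee)[2d],M\big).\label{poinc}
\end{align}

\begin{lem}\label{closed}
Let $B$ be discrete.
\begin{enumerate}
\item[(1)] The vanishing of a section of a vector bundle on $\fb X_B$ is represented by a closed subscheme of $\Spec B$.
\item[(2)] Let $E$ be a vector bundle on $X_B$. The map $H^0(X,E)\to H^0(\fb X,R(E))$ is injective. The condition that a section of $R(E)$ comes from $X$ is represented by a closed subscheme of $\Spec B$.
\end{enumerate}
\end{lem}

\pf For (1), embed the bundle in a free one on each chart, and take the ideal generated by all coefficients of the section. For (2), recall that $H^d$ of a quasi-coherent sheaf on $X$ is zero because $X$ is not proper \cite{kl}. By \eqref{serre}, for every $B$-algebra $B'$ we have $H^0_c(X,E;B')=0$ and $H^1_c(X,E;B')=\Hom_B(N,B')$, with $N=H^{d-1}(X,E^\vee\otimes\omega_X)$. The obstruction to extending a section is therefore a map $N\to B$. Its image is the required ideal. \epf

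The following is \cite[Definition 4.7]{pt}, written in terms of the tangent functor.

\begin{df}\label{fred}
An object $V\in\Vect^\nabla(\fb X)(B)$ is \emph{\bfseries Fredholm} if there is a perfect $B$-dg-module $Q$ with $\HH_{DR}(\fb X,\End V;M)\simeq Q\otimes_BM$, functorially in $M$.
\end{df}

This condition is stable under base change. If $B$ is discrete, it implies that the functor $M\mapsto H^0_{DR}(\fb X,\End V;M)$ on modules is corepresented by the finitely presented module $H^0(Q^\vee)$.

\begin{lem}\label{fredE}
For $E\in\Vect^\nabla(X)(B)$, the object $\Res(E)$ is Fredholm if and only if $H=\HH_{DR}(X,\End E)$ is perfect.
\end{lem}

\pf By \eqref{poinc} there is an exact triangle
$$\mathbb R\Hom_B(H[2d],M)\longrightarrow H\otimes_BM\longrightarrow\HH_{DR}(\fb X,\End\Res(E);M).$$
If $H$ is perfect, the last term has the required form. If the last term commutes with direct sums, so does the first, and $H$ is compact. \epf

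\section{Extending perfect complexes from the formal boundary}

In this section $B$ is an arbitrary connective cdga. We construct perfect lattices, at the price of doubling the complex.

\begin{prop}\label{model}
For every $V\in\iPerf(\fb X_B)$ there is $P\in\iPerf(\Xh_B)$ with $P^o\simeq V\oplus V[1]$.
\end{prop}

\pf Let $\Omega\subset\Xb$ be open. A \emph{model} of $V$ on $\Omega$ is a perfect complex $P$ on the completion of $\Omega_B$ along $D$, together with an equivalence $P^o\simeq V|_\Omega$. For perfect complexes on this completion we have
\begin{equation}\label{homs}
\mathbb R\Hom(P^o,P'^o)\simeq\operatorname*{colim}_n\mathbb R\Hom(P(-nD),P').
\end{equation}
Indeed this holds on charts, and finite limits commute with filtered colimits. So the objects which have a model are stable under cones. If $V$ is a direct summand of such an object, then $V\oplus V[1]$ is the cone of the complementary projector, and it has a model.

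It is thus enough to show that $V|_\Omega$ is a summand of an object with a model. We use induction on the number of charts needed to cover $\Omega$. On one chart this is clear, since perfect modules are retracts of finite cell modules.

Let $\Omega=\Omega_1\cup U$ with $U$ a chart, and put $\Omega_{12}=\Omega_1\cap U$. After doubling $V$ we have models $P_1$ on $\Omega_1$ and $P_2$ on $U$. By \eqref{homs}, after twisting $P_2$ by a multiple of $D$, their identification is induced by a map $\phi:P_2\to P_1$ on $\Omega_{12}$. The fiber $C$ of $\phi$ has $C^o=0$, so it is a perfect complex on $(\Omega_{12})_B$ supported on $D$. The map $C\to P_2$ factors through $G=\operatorname{fib}(P_2\to P_2^o)$. This is a quasi-coherent complex on $U_B$ supported on $D$, and its formation commutes with restriction to smaller charts.

We apply the Thomason--Neeman theorem \cite[Theorem 2.1]{ne} to restriction from $U_B$ to $(\Omega_{12})_B$, for complexes supported on $D$. It has two consequences. First, $C\oplus C[1]$ is the restriction of a perfect complex supported on $D$. Doubling $V$, $P_1$ and $P_2$ once more, we may assume that this holds for $C$. Second, the extension $\widetilde C$ of $C$ can be chosen so that $C\to G|_{\Omega_{12}}$ extends to a map $\widetilde C\to G$.

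The cone of $\widetilde C\to G\to P_2$ is a new model of $V$ on $U$. On $\Omega_{12}$ it is equivalent to $P_1$ as a model. The two therefore glue to a model on $\Omega$. \epf

The proposition says that every perfect complex on $\fb X_B$ is extendable. The substacks of extendable objects are independent of $\Xb$ by \cite[Corollary 3.6 and Proposition 3.8]{pt}. This proves Theorem \ref{T3}.

\section{The representability theorem}

In this section we prove Theorem \ref{T1}. We first treat bundles without connections over discrete rings, and then add the connection and the derived structure.

\subsection{Framed vector bundles}

Let $B$ be discrete and let $V$ be a vector bundle of rank $r$ on $\fb X_B$. For a discrete $B$-algebra $B'$, let $G(B')$ be the groupoid of pairs $(E,\alpha)$, with $E$ a vector bundle on $X_{B'}$ and $\alpha:V_{B'}\simeq R(E)$.

By Lemma \ref{closed} these pairs have no automorphisms. Two pairs are isomorphic exactly when $\alpha'\alpha^{-1}$ and its inverse come from $X$, which is a closed condition. Vector bundles on $X$ satisfy \'etale descent, and so do the framings, by exactness of $M\mapsto\KK_M(U)$. Hence $G$ is an \'etale sheaf of sets whose diagonal is a closed immersion.

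\begin{prop}\label{framed}
The sheaf $G$ is a separated algebraic space.
\end{prop}

\pf All stacks in this proof are restricted to discrete rings, and Artin stacks may be higher stacks. Choose $P$ with $P^o\simeq V\oplus V[1]$. For $n\geq1$, let $\NN_n$ be the stack over $B$ of perfect complexes $\EE$ on $\Xb$ with an equivalence $\EE|_{nD}\simeq P|_{nD}$.

The stack of perfect complexes on $\Xb$ is a union of open Artin substacks \cite{tv}. Over it, $\NN_n$ is open in the linear stack attached to the perfect complex $\HH(nD,\sHom(\EE,P))$. So $\NN_n$ is also a union of open Artin substacks. Gluing $E\oplus E[1]$ with $P$ by \eqref{glue} defines a morphism $G\to\NN_n$.

\begin{lem}\label{open}
For $n$ large, the following condition defines an open substack $\NN\subset\NN_n$: the fibers of $\EE$ at all points of $X$ satisfy $h^0\leq r$, and $h^i=0$ for $i>0$.
\end{lem}

\pfl Represent a perfect complex locally by a complex $(F^\bullet,\partial)$ of free modules. The locus $h^i>a$ is defined by the ideal of minors of size $\operatorname{rk}F^i-a$ of $\partial^{i-1}\oplus\partial^i$. This ideal does not depend on the representative and commutes with base change (these are the jump ideals of \cite{bw}). Let $J$ be the product of these ideals for $(i,a)=(0,r)$ and for all $(i,0)$ with $i>0$.

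Since $J(P^o)$ is the unit ideal, there is $c$ with $t^c\in J(P)$ on each chart of a finite cover. Take $n>c$, and let $\EE$ be a point of $\NN_n$ over an affine scheme $T$. The ideals $J(\EE)$ and $J(P)$ agree modulo $t^n$. So on each chart $J(\EE)$ contains an element $t^c(1-tf)$. The locus in $X\times T$ where the condition fails is thus contained, on that chart, in $\{1-tf=0\}$. Hence it is closed in $\Xb\times T$, and its image in $T$ is closed. \epf

We fix such an $n$. The morphism $G\to\NN_n$ lands in $\NN$.

\begin{lem}\label{factor}
Let $T\to\NN$ be a morphism from an affine scheme, and put $G_T=G\times_\NN T$. The projection $G_T\to G$ factors through an affine scheme.
\end{lem}

\pfl Let $\EE$ be the complex on $\Xb\times T$. The sheaf $E=H^0(\EE|_X)$ is finitely presented, commutes with base change, and is locally generated by $r$ elements. It becomes locally free of rank $r$ exactly when its $(r-1)$-st Fitting ideal vanishes. This is a closed condition on $T$, because the rings of functions on affine opens of $X$ are free over $k$. The condition holds on $G_T$. So we may assume that $E$ is a vector bundle. Write $T=\Spec C$.

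For $C$-modules $M$, the inclusion $V\to P^o$, the projection $P^o\to V$ and the map $\EE|_X\to E$ give natural transformations
\begin{align*}
H^0(\Xh,\sHom(P,\widehat\EE);M)&\longrightarrow H^0(\fb X,\sHom(V,R(E));M),\\
H^0(\Xh,\sHom(\widehat\EE,P);M)&\longrightarrow H^0(\fb X,\sHom(R(E),V);M).
\end{align*}
For the second one, note that a map from $R(\EE|_X)$ to the discrete module $V_M$ factors uniquely through $R(E)$.

By \eqref{corep} the sources have the form $\Hom_{D(C)}(Q_i,M)$, for $i=1,2$. The targets are left exact in $M$. The map $\Hom_{D(C)}(Q_i,M)\to\Hom_C(H^0(Q_i),M)$ is bijective when $M$ is injective. Resolving $M$ by injectives, we see that both transformations factor through $\Hom_C(H^0(Q_i),M)$.

Consequently the affine scheme $\Spec\operatorname{Sym}_C(H^0(Q_1)\oplus H^0(Q_2))$ carries tautological maps $V\to R(E)$ and $R(E)\to V$. Let $Y$ be the closed subscheme where they are mutually inverse (Lemma \ref{closed}). It maps to $G$.

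A point of $G_T$ consists of a point $(E',\alpha')$ of $G$, a point of $T$, and an identification of $\EE$ with the gluing of $E'\oplus E'[1]$ and $P$. It gives an equivalence $P\simeq\widehat\EE$. The classes of this equivalence and of its inverse define a point of $Y$, functorially. The image of that point in $G$ is $(E',\alpha')$. \epf

We now finish the proof of the proposition. Let $s:G_T\to Y$ be the factorization just constructed. We have
$$Y\times_GG_T\simeq Y\times_\NN T,$$
and the right hand side is an Artin stack. Since $G$ is a sheaf of sets, the graph of $s$ identifies $G_T$ with the equalizer of the two maps $\mathrm{pr}_1$ and $s\circ\mathrm{pr}_2$ from this stack to $Y$. As $Y$ is affine, this equalizer is a closed substack. So $G_T$ is an Artin stack.

Let $T$ run through a smooth atlas of $\NN$. The maps $G_T\to G$ are smooth and jointly surjective. Composing with atlases of the $G_T$ gives a smooth atlas of $G$. A sheaf of sets with closed diagonal and a smooth atlas is a separated algebraic space. \epf

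\subsection{Connections and the derived structure}

\noindent\textit{Proof of Theorem \ref{T1}:} Put $F=\Vect^\nabla_V(X)$, and let $G$ be attached to the bundle underlying $V$ over $\pi_0(B)$. We claim that the truncation $t_0F$ is a closed subspace of $G$.

Let $(E,\alpha)$ be a point of $G$. The pairs $(f,\nabla)$, where $f$ is a function and $\nabla:E\to E\otimes\Omega^1$ satisfies $\nabla(ae)=a\nabla(e)+fe\otimes da$, are the sections of a vector bundle $E_1$ on $X$. The connection of $V$, transported by $\alpha$, is a section of $R(E_1)$ with $f=1$. By Lemma \ref{closed} it is a closed condition that this section comes from $X$. By the same lemma the extension is then unique, has $f=1$, and has zero curvature. This proves the claim.

The derived stack $F$ is nil-complete and infinitesimally cartesian by \cite[Proposition 4.4]{pt}. By \cite[Proposition 4.8]{pt}, its relative tangent functor at $(E,\alpha)$ is $M\mapsto\HH_{c,DR}(X,\End E;M)[1]$. By \eqref{poinc} this is corepresented by $\HH_{DR}(X,\End E)[2d-1]$, which commutes with base change. So $F$ has a global cotangent complex.

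Finally we use Lurie's criterion \cite[Theorem C.0.9]{hag}: a derived stack which is nil-complete and infinitesimally cartesian, which has a global cotangent complex, and whose truncation is algebraic, is itself algebraic. No finiteness is required there. Hence $F$ is a separated derived algebraic space. \epf

\section{Exponents along the formal boundary}

This section contains the geometric input for Theorem \ref{T2}. Using Chow's lemma and resolution of singularities, fix a birational map $\pi:\Xb_1\to\Xb$ such that $\Xb_1$ is smooth projective and $\pi^{-1}(D)$ has simple normal crossings. Fix a very ample class $h$ on $\Xb_1$. We assume that $\Xb$ and all components of $\pi^{-1}(D)$ are geometrically irreducible; this can be arranged by a finite extension of $k$. We also fix a connected component $\Delta$ of $D$ and an irreducible component $D_1$ of $\Delta$.

\subsection{A generic estimate}

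Choose a chart $U_1$ which meets $D_1$ and no other component of $D$, and which has \'etale coordinates $(t,y_2,\dots,y_d)$. With $O_1=\OO(U_1\cap D_1)$ we have $\KK_M(U_1)=(O_1\otimes_kM)((t))$, and $\vartheta=t\partial_t$ acts on this in the obvious way. For a connection we write $\theta=\nabla_\vartheta$.

Let $\kappa$ be a field of characteristic zero, and let $W$ be a finite dimensional $\kappa((t))$-vector space with such an operator $\theta$. The Levelt--Turrittin theorem \cite{le} provides a finite extension $\kappa'/\kappa$, a root $u=t^{1/e}$, and a basis of $W\otimes\kappa'((u))$ in which $\theta=\vartheta+\Theta$. The matrix $\Theta$ is block diagonal with blocks $\fa+\Theta_\fa$, where $\fa\in u^{-1}\kappa'[u^{-1}]$ is a scalar and $\Theta_\fa$ is constant and triangular.

The \emph{\bfseries exponents} of $W$ are the diagonal entries of the $\Theta_\fa$, taken modulo $\QQ$. They are the constant terms of the rank one subquotients. There is no non-zero horizontal map between modules without a common exponent. So the decomposition by exponents is canonical and compatible with extension of $\kappa$. It is defined over $\kappa((t))$ when the exponents lie in $\kappa/\QQ$.

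For a flat bundle on $\fb X_L$, with $L$ a field, the exponents \emph{along $D_1$} are those over $\kappa=\operatorname{Frac}(O_1\otimes L)$.

\begin{lem}\label{estimate}
Let $C$ be a noetherian domain and $W$ a flat bundle on the chart $U_1$ of $\fb X_C$. Suppose that, over $\operatorname{Frac}C$, all exponents of $W$ are equal to the class of $\mu\in C$. Then there are $0\neq f\in C$ and an integer $c$ with the following property. Let $M$ be a $C[f^{-1}]$-module on which $l+\mu$ is invertible for all rational $l>0$. Then
$$w\in W_M(U_1),\quad c\leq v(w)<\infty\quad\Longrightarrow\quad v(\theta w)\leq v(w)+c.$$
\end{lem}

\pf Take a Levelt--Turrittin basis over $\kappa'((u))$, and truncate it and its dual basis at a high order. We obtain a finitely generated $O_1\otimes C$-algebra $O'\subset\kappa'$ and a basis of $W\otimes O'((u))$ in which $\theta=\vartheta+\Theta+O(u)$. We may assume that $O'$ contains the coefficients of $\Theta$ and the inverses of the leading coefficients of the non-zero $\fa$.

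By generic freeness in the form \cite[Lemma 8.1]{hr}, the module $O'/(O_1\otimes C)$ is free over $C$ after inverting some $f\neq0$. Then $O_1\otimes_kM\to O'\otimes_CM$ is injective. So orders may be computed in the new basis, up to a bounded error.

Let $w$ have order $l$ in this basis, and choose a block $\fa$ in which $w$ has order exactly $l$. If $\fa\neq0$, the same block of $\theta w$ has order $l+v(\fa)<l$. If $\fa=0$, it has order $l$ as soon as $l+\Theta_0$ is invertible on the coefficients, which holds for $l$ large. \epf

\subsection{Positive boundaries}

Suppose $d\geq2$, and let $\Delta_1,\dots,\Delta_s$ be the components of the connected divisor $\pi^{-1}(\Delta)$. The symmetric matrix $q_{ij}=\Delta_i\Delta_jh^{d-2}$ is irreducible, and its off-diagonal entries are non-negative. By the Perron--Frobenius theorem its largest eigenvalue $\epsilon$ is simple, and has an eigenvector $(e_i)$ with all $e_i>0$.

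\begin{df}
The component $\Delta$ is \emph{\bfseries positive} if $d\geq2$ and $\epsilon>0$.
\end{df}

If $\epsilon=0$ the eigenvector can be chosen rational. If $\epsilon<0$ we can replace it by a nearby rational vector. So when $d\geq2$ and $\Delta$ is not positive, there is an effective divisor $Z$ with support $\pi^{-1}(\Delta)$ such that
\begin{equation}\label{neg}
Z\,\Delta_i\,h^{d-2}\leq0\quad\text{for all }i.
\end{equation}

\begin{prop}\label{positive}
Assume that $\Delta$ is positive and $B$ is discrete and noetherian. Let $V$ and $E$ be vector bundles on $\fb X_B$ and $X_B$, and fix a finite cover of $\Delta$ by charts. There is $n$ such that, for every $B$-module $M$, a section of $\sHom(V,R(E))_M$ along $\Delta$ which has order at least $n$ on these charts is zero.
\end{prop}

\pf With $P$ as in Proposition \ref{model}, $\mathcal L=H^0(P)$ is a coherent sheaf on $\Xh_B$ and $\mathcal L^o=V$. The map $\pi$ is an isomorphism near the generic points of $D$. By Lemma \ref{ident} we may therefore pull everything back and assume $\Xb=\Xb_1$. Choose $l$ such that $E$ is a sub-bundle of some $\OO(lh)^N$ on $X_B$, and such that each $\mathcal L(lh)|_{\Delta_i}$ is globally generated.

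A non-zero section of order at least $n$ gives a non-zero map $w:\mathcal L\to\KK_M(lh)$ along $\Delta$. Its order $v_i$ along $\Delta_i$ is finite by Lemma \ref{ident}, and $v_i\geq n-c$ for a constant $c$. Put $Z'=\sum v_i\Delta_i$. Then $w$ takes values in $\Oh_M(lh-Z')$, and its restriction
$$\mathcal L|_{\Delta_i}\longrightarrow\OO_{\Delta_i}(lh-Z')\otimes_kM$$
is non-zero for each $i$. So $\OO_{\Delta_i}(2lh-Z')$ has a non-zero section, and $Z'\Delta_ih^{d-2}\leq2l\,\Delta_ih^{d-1}$. Multiplying by $e_i$ and summing gives
$$\epsilon\sum_ie_iv_i\leq2l\sum_ie_i\,\Delta_ih^{d-1}.$$
This is impossible for $n$ large. \epf

\subsection{Decomposition by exponents}

\begin{prop}\label{decomp}
Assume that $\Delta$ is not positive. Let $L/k$ be an algebraically closed field and $E$ a flat bundle on $X_L$. Along $\Delta$ there is a finite decomposition of flat bundles
$$\Res(E)=\bigoplus_{\lambda\in L/\QQ}V_\lambda$$
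such that all exponents of $V_\lambda$ along $D_1$ are equal to $\lambda$.
\end{prop}

\pf For $d=1$ this is the Levelt--Turrittin theorem, so let $d\geq2$. We use the theorem of Kedlaya and Mochizuki (\cite[Theorem 8.1.3]{ke2}, \cite{mo1}), together with the normal form of regular connections \cite[Theorem 4.1.4]{ke1}. It provides a proper birational map $\rho:\mathfrak Y\to(\Xb_1)_L$, with $\mathfrak Y$ smooth, such that the following holds.

Put $\sigma=\pi\rho$. The divisor $\Gamma=\sigma^{-1}(\Delta)=\bigcup\Gamma_i$ has simple normal crossings. At each closed point $x\in\Gamma$, let $z_i$ be local equations of the components through $x$. After adjoining roots of the $z_i$ to $\Oh_x$ and inverting them, $E$ has a basis in which
\begin{equation}\label{normal}
\nabla=d+\operatorname{diag}(d\fa_\nu)+\sum_i\Theta_i\frac{dz_i}{z_i}.
\end{equation}
Here the $\fa_\nu$ are elements of this ring, and the $\Theta_i$ are constant upper triangular matrices which commute with each other and with $\operatorname{diag}(\fa_\nu)$. Let $\lambda_{x,i,\nu}\in L/\QQ$, for $1\leq\nu\leq r$, be the diagonal entries of $\Theta_i$.

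Let $F_i\subset F_{x,i}$ be the completions along $\Gamma_i$ of the function field and of $\operatorname{Frac}\Oh_x$. Choose coordinates $(t,y)$ at the generic point of $\Gamma_i$. Both fields are then Laurent series fields in $t$ over the kernel of $\partial_t$. The constant term of $\vartheta\fa_\nu$ is $0$. That of $\vartheta z_j/z_j$ is $1$ if $j=i$, and $0$ otherwise. So the exponents of $E\otimes F_i$ are the $\lambda_{x,i,\nu}$.

Let $p_{i,\lambda}$ be the projector of $E\otimes F_i$ onto the part with exponent $\lambda$. At $x$ it becomes the projector onto the generalized eigenspaces of $\Theta_i$ with eigenvalue in the class $\lambda$. In particular it is horizontal and independent of the coordinates. It is also defined over $\Oh_x[\prod z_j^{-1}]$, since it is defined both over $F_{x,i}$ and over a free extension of that ring.

Write $\rho^*Z=\sum m_i\Gamma_i$, with $Z$ as in \eqref{neg}. All $m_i$ are positive. Call $x$ \emph{balanced} if, for each $\nu$, the class $\lambda_{x,i,\nu}/m_i$ is the same for all components $\Gamma_i$ through $x$. Points lying on a single component are balanced.

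\begin{lem}\label{balanced}
Let $S$ be a component of some $\Gamma_i\cap\Gamma_j$, $i\neq j$, with $\dim\rho(S)=d-2$. Then the balanced points are dense in $S$.
\end{lem}

\pfl Let $Y\subset\mathfrak Y$ be the preimage of the intersection of $d-2$ general members of $|h|$. It is a smooth proper surface, transversal to the strata of $\Gamma$. It meets $S$, at points which we may assume to lie in any given dense open subset of $S$. We show that all double points of $\Gamma\cap Y$ are balanced.

The forms \eqref{normal} restrict to $Y$ with the same matrices $\Theta_i$, so the discussion above applies to $E|_Y$. We index it by the irreducible components $C$ of $\Gamma\cap Y$, and write $m_C$ for their multiplicities in $\rho^*Z$. Each $\rho(C)$ is a point or one of the irreducible curves of class $\Delta_ih^{d-2}$ cut out on the $\Delta_i$. By \eqref{neg} and the projection formula, $\rho^*Z\cdot C\leq0$. This means
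\begin{equation}\label{self}
m_C\,C^2\leq-\sum_{x\in C\cap C'}m_{C'},
\end{equation}
where the sum is over the double points on $C$.

Fix $C$ and $\lambda$, and let $n_\lambda$ be the rank of $p_{C,\lambda}$. We claim that
\begin{equation}\label{residue}
n_\lambda\,C^2\,\lambda+\sum_{x\in C\cap C'}\ \sum_{\nu\,:\,\lambda_{x,C,\nu}=\lambda}\lambda_{x,C',\nu}=0\quad\text{in }L/\QQ.
\end{equation}
To see this, let $\omega=f\,dt/t+g\,dy$ be the connection form of the determinant of the image of $p_{C,\lambda}$, in some basis over $F_C=L(C)((t))$. Let $g_0$ be the constant term of $g$, and put $\operatorname{res}_x\omega=\operatorname{res}_x(g_0\,dy)$ for $x\in C$. These residues have sum zero, by the residue theorem on $C$.

The same formula defines $\operatorname{res}_x$ for forms over $F_{x,C}$. It vanishes on exact forms. On $du/u$ it equals the order at $x$ of the leading coefficient of $u$, which is an integer. In particular $\operatorname{res}_x(dz_{C'}/z_{C'})=1$. Moreover $\operatorname{res}_x(dz_C/z_C)=\varepsilon_x$ is the opposite of the intersection multiplicity at $x$ of $C$ and $\operatorname{div}(t)-C$, so that $\sum_x\varepsilon_x=C^2$. By \eqref{normal}, after taking a normalized trace down to $F_{x,C}$, we have
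$$\omega=d\fa+q\,\frac{du}{u}+\tau_C\frac{dz_C}{z_C}+\tau_{C'}\frac{dz_{C'}}{z_{C'}},\qquad q\in\QQ.$$
Here $\tau_C$ and $\tau_{C'}$ are the traces of $\Theta_C$ and $\Theta_{C'}$ on the image of the projector, and the last term is present only at double points. So $\operatorname{res}_x\omega=n_\lambda\lambda\,\varepsilon_x+\tau_{C'}$ in $L/\QQ$. Summing over $x$ gives \eqref{residue}.

Choose a positive definite scalar product on the finite dimensional $\QQ$-subspace of $L/\QQ$ spanned by all the exponents. Put $\xi_{x,C}=(\lambda_{x,C,\nu})_\nu$. Its norm does not depend on $x\in C$, and we denote it by $|\xi_C|$. Take the scalar product of \eqref{residue} with $\lambda$, and sum over $\lambda$ and $C$. Using \eqref{self} we get
$$0=\sum_CC^2|\xi_C|^2+2\sum_x\langle\xi_{x,C},\xi_{x,C'}\rangle\leq-\sum_xm_Cm_{C'}\left|\frac{\xi_{x,C}}{m_C}-\frac{\xi_{x,C'}}{m_{C'}}\right|^2,$$
where $x$ runs through the double points. Every term on the right must vanish. \epf

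We return to the proposition. Let $\Sigma\subset\Xb_L$ be the union of the $\sigma(S)$ for the strata $S$ with $\dim\rho(S)<d-2$. It is closed, of codimension at least $2$ in $D$. Fix $\lambda$. We show that the projectors $p_{i,m_i\lambda}$ come from a single endomorphism of $\Res(E)$ along $\Delta$.

Let $U$ be a chart with $U\cap D\subset\Delta$ and with equation $t$. Write $\End E$ as a direct summand of a free module over $(U-D)_L$. One coordinate of the family $(p_{i,m_i\lambda})_i$, multiplied by a power of $t$, is a family of integral elements $f_i\in F_i$. For each $n$ these define a rational function on the Cohen--Macaulay scheme $\{t^n=0\}\subset\sigma^{-1}(U)$.

At a balanced point $x$ the projectors $p_{i,m_i\lambda}$ are given by one and the same matrix. So the $f_i$ come from one element of $\Oh_x[t^{-1}]$, which has no poles and hence lies in $\Oh_x$. By faithful flatness our rational function is regular at $x$. By Lemma \ref{balanced} it is regular in codimension one outside $\sigma^{-1}(\Sigma)$, and therefore regular everywhere outside $\sigma^{-1}(\Sigma)$.

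Since $\sigma_*\OO=\OO$, the theorem on formal functions turns these functions into a section of $\Oh_L$ on $U_L-\Sigma$. It extends to $U_L$ because the schemes $nD$ are Cohen--Macaulay. We obtain an endomorphism $p_\lambda$ of $\Res(E)$ on $U$ with the prescribed values at the generic points of $\Delta$. By Lemma \ref{ident}, identities can be checked at those points. So the $p_\lambda$ glue, and they are horizontal orthogonal projectors with sum $1$. Rescaling the index by the multiplicity of the strict transform of $D_1$ gives the statement. \epf

\section{The finite presentation theorem}

In this section we prove Theorem \ref{T2}. We keep the choices and assumptions of the previous section. The main point is the following descent statement.

\begin{prop}\label{descent}
Let $B$ be discrete and noetherian, let $V\in\Vect^\nabla(\fb X)(B)$ be Fredholm, and let $E\in\Vect^\nabla(X)(B)$. Let $A$ be a discrete $B$-algebra and $\alpha:V_A\to\Res(E)_A$ an isomorphism of flat bundles along $\Delta$. Then $\alpha$ and its inverse are defined over a finitely generated $B$-subalgebra of $A$.
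\end{prop}

We fix $B$, $V$ and $E$ as in this statement until its proof is complete.

\subsection{The gauge equation}

Cover $\Delta$ by finitely many charts, including $U_1$, each of which meets $D$ in a connected subset of $\Delta$. For a $B$-module $M$, let $\cA^\bullet(M)$ and $\cB^\bullet(M)$ be the \v Cech--de Rham complexes of $\End V$ and $\sHom(V,\Res(E))$ for this cover, with coefficients in $M$. Denote their differentials by $\delta$. They are exact functors of $M$. For a $B$-algebra $C$, $\cA^\bullet(C)$ is a dg-algebra and $\cB^\bullet(C)$ is a right dg-module over it. An isomorphism of flat bundles over $C$ is a closed invertible element of $\cB^0(C)$.

The order of a cochain is the minimum of the orders of its components. Subtracting a constant from $v$, we arrange that $v(xy)\geq v(x)+v(y)$ for products in $\cA^\bullet$ of total degree at most $1$. Then $1+x$ is invertible whenever $x\in\cA^0(C)$ has positive order, and multiplication by $(1+x)^{\pm1}$ preserves orders. Let $c_0\geq0$ bound the loss of order under $\delta:\cA^0\to\cA^1$, and the loss in lifting elements of $\cA^0$ along surjections of coefficients.

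\begin{lem}\label{small}
\begin{enumerate}
\item[(1)] There is $m_0\geq1$ such that, for all $M$, a closed element of $\cA^0(M)$ of order at least $m_0$ is zero.
\item[(2)] For every $m$ there is $n$ such that, for all $M$, a closed element of $\cA^1(M)$ of order at least $n$ has the form $\delta x$ with $v(x)\geq m$.
\end{enumerate}
\end{lem}

\pf An element of $\cA^i(\bigoplus_jM_j)$ is the same as a sequence of elements of the $\cA^i(M_j)$ whose orders tend to infinity. Since $V$ is Fredholm, the cohomology of $\cA^\bullet$ commutes with direct sums.

If (1) fails, choose non-zero closed elements $x_j\in\cA^0(M_j)$ with $v(x_j)\geq j$. Their sum is a class in $H^0$ with infinitely many non-zero components, which is impossible.

If (2) fails for $m$, choose counterexamples $z_j\in\cA^1(M_j)$ with $v(z_j)\geq j$. The class of $\sum z_j$ comes from a finite subsum of $\bigoplus M_j$. So there is $(x_j)\in\cA^0(\bigoplus M_j)$ with $z_j=\delta x_j$ for large $j$. But $v(x_j)\geq m$ for large $j$, a contradiction. \epf

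\begin{lem}\label{approx}
Let $C$ be a $B$-algebra, $\alpha\in\cB^0(C)$ a closed invertible element, and $n\geq1$. There are a finitely generated subalgebra $C_0\subset C$ and an invertible $\beta\in\cB^0(C_0)$ such that, with
$$g=\beta^{-1}\alpha\in\cA^0(C),\qquad a=\beta^{-1}\delta\beta\in\cA^1(C_0),$$
the elements $\alpha-\beta$, $g-1$ and $a$ have order at least $n$. Moreover $\delta a+a^2=0$ and
\begin{equation}\label{gauge}
\delta g+ag=0.
\end{equation}
\end{lem}

\pf On each chart, truncate the matrices of $\alpha$ and $\alpha^{-1}$ at a high order, and project them back to the relevant direct summands. The results $\beta$ and $\beta'$ are defined over a finitely generated $C_0$. The products $\beta\beta'$ and $\beta'\beta$ are close to $1$, so $\beta$ is invertible over $C_0$. The element $g^{-1}=\alpha^{-1}\beta$ is as close to $1$ as we wish. The two equations follow from $\delta^2\beta=0$ and $\delta\alpha=0$. Finally $a=-(\delta g)g^{-1}$ has large order. \epf

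Given $a$, a \emph{\bfseries solution} over an algebra $C$ is an element $g\in\cA^0(C)$ satisfying \eqref{gauge} and $v(g-1)\geq m_0$. There is at most one: if $g$ and $g'$ are solutions, Lemma \ref{small}(1) applies to $g^{-1}g'-1$. If $a$ is defined over a field $L$ and has a solution over an extension $L'$, then it has one over $L$. Indeed, apply an $L$-linear map $L'\to L$ sending $1$ to $1$.

\begin{lem}\label{formal}
There is $n_1\geq m_0$ with the following property. Let $C$ be a noetherian $B$-algebra, and let $a\in\cA^1(C)$ satisfy $\delta a+a^2=0$ and $v(a)\geq n_1$. Suppose that there is a solution over every residue field of $C$. Then, for every $C$-module $M$,
$$w\in\cA^0(M),\quad\delta w+aw=0,\quad v(w)\geq m_0\quad\Longrightarrow\quad w=0.$$
\end{lem}

\pf Let $n_0\geq m_0$ be given by Lemma \ref{small}(2) for $m_0$. Put $m_1=n_0+2c_0$, and let $n_1\geq m_1$ be given by the same lemma for $m_1$.

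Every non-zero element of $M$ is detected by a map to the injective hull of a residue field of $C$. So we may assume that $(C,\fm)$ is local and that every element of $M$ is killed by a power of $\fm$. We first construct solutions over all the rings $C/\fm^j$.

Let $g$ be the solution over $C/\fm$. The element $\delta g=-ag$ has order at least $n_1$, so it equals $\delta x$ with $v(x)\geq m_1$. By Lemma \ref{small}(1), $g=1+x$. Lift $g$ to $\tilde g\in\cA^0(C)$ with $v(\tilde g-1)\geq m_1-c_0$, and put
$$b=\tilde g^{-1}(\delta\tilde g+a\tilde g).$$
Then $\delta b+b^2=0$, $v(b)\geq n_0$, and $b$ has coefficients in $\fm$. Multiplication by $\tilde g$ takes solutions for $b$ to solutions for $a$. So it is enough to solve the equation for $b$.

Modulo $\fm$ we take $g_1=1$. Let $g_j$ be a solution for $b$ modulo $\fm^j$. Since $b$ has coefficients in $\fm$, the product $z=bg_j$ is well defined modulo $\fm^{j+1}$. It has order at least $n_0$, and
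$$\delta z=-b(bg_j+\delta g_j)=0\quad\text{modulo }\fm^{j+1}.$$
Write $z=-\delta x$ with $x\in\cA^0(C/\fm^{j+1})$ and $v(x)\geq m_0$, and put $g_{j+1}=1+x$. Modulo $\fm^j$ we have $\delta g_{j+1}=\delta g_j$, so $g_{j+1}\equiv g_j$ by Lemma \ref{small}(1). Hence $bg_{j+1}=z$, and $g_{j+1}$ is a solution.

We now have solutions $\gamma_j$ for $a$ over all $C/\fm^j$, compatible by uniqueness. Modulo any power of $t$, an element of $\cA^i(M)$ is killed by a power of $\fm$. So the system $\gamma=(\gamma_j)$ and its inverse act on $\cA^\bullet(M)$, and the Leibniz rule holds by continuity. The element $\gamma^{-1}w$ is closed and has order at least $m_0$. It is therefore zero, and so is $w$. \epf

\subsection{Spreading out isomorphisms}

The next proposition is the place where resonances are controlled.

\begin{prop}\label{spread}
Assume that $\Delta$ is not positive. Let $C$ be a noetherian domain over $B$ with fraction field $L$, and let $\alpha\in\cB^0(L)$ be closed and invertible. There is a finitely generated $C$-algebra $C'\subset\overline L$ such that $\alpha$ is defined over every discrete valuation ring $\fo$ with $C'\subset\fo\subset\operatorname{Frac}C'$.
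\end{prop}

\pf We enlarge $C$ inside $\overline L$ finitely many times, and keep writing $L$ for its fraction field. By Proposition \ref{decomp}, transported by $\alpha$, there is a decomposition $V_{\overline L}=\bigoplus V_\lambda$ along $\Delta$. The functor $H^0(\cA^\bullet(-))$ is corepresented by a finitely presented module. So we may assume that the projectors are defined over $C$. We may also assume that each $\lambda$ is represented by an element of $C$, still written $\lambda$.

For $\lambda\neq\mu$, the horizontal sections of $\sHom(V_\lambda,V_\mu)$ are corepresented by a finitely generated $C$-module. This module vanishes over $L$, by Lemma \ref{ident} and because the exponents along $D_1$ differ. After localizing $C$ we have
\begin{equation}\label{nohom}
H^0_{DR}(\sHom(V_\lambda,V_\mu);M)=0\quad\text{along }\Delta,\text{ for all }C\text{-modules }M\text{ and }\lambda\neq\mu.
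\end{equation}
Localize further so that Lemma \ref{estimate} holds with $f=1$ for each $\sHom(V_\lambda,V_\mu)$, including $\lambda=\mu$. The exponent of this bundle is $\mu-\lambda$. Finally, choose $n$ large and apply Lemma \ref{approx}, enlarging $C$ so that $\beta$ is defined over it. Below, $c'$ denotes constants which depend only on $V$ and its decomposition, and not on $n$ or $\fo$.

We claim that $C'=C$ now works. Let $\fo$ be a discrete valuation ring as in the statement, and put $M=L/\fo$. Choose a $\QQ$-linear map $\psi:\fo\to\QQ$ which kills the maximal ideal and has $\psi(1)=1$. Number the exponents so that
$$\psi(\lambda_1)\leq\psi(\lambda_2)\leq\cdots.$$
For $i\geq j$ and rational $l>0$, the element $l+\lambda_i-\lambda_j$ has positive image under $\psi$, so it is a unit of $\fo$. Thus Lemma \ref{estimate} applies to $\sHom(V_{\lambda_j},V_{\lambda_i})$ with coefficients in $M$ whenever $i\geq j$.

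Let $p$ be the projector onto $V_{\lambda_j}$, and $p'$ the projector onto $\bigoplus_{i<j}V_{\lambda_i}$. Arguing by induction on $j$, assume that $\alpha p'$ is defined over $\fo$. We show that $\alpha p$ is too. The element
$$\beta_1=\alpha p'+\beta(1-p')=\beta\big(1+(g-1)p'\big)$$
is defined over $\fo$, and is invertible over $\fo$ because $n$ is large. Put $a_1=\beta_1^{-1}\delta\beta_1$ and $g_1=\beta_1^{-1}\alpha$. Both $a_1$ and $g_1-1$ have order at least $n-c'$. Since $\beta_1p'=\alpha p'$ is closed, $a_1p'=0$.

Let $x$ be the image of $(g_1-1)p$ in $\cA^0(M)$, and put $w=(1-p')x$. As $a_1$ is defined over $\fo$, the gauge equation gives $\delta x+a_1x=0$. We also have $a_1x=a_1w$, and so
\begin{equation}\label{block}
\delta w=-(1-p')a_1w.
\end{equation}
The component $w_1$ of $w$ on $U_1$ lies in $\bigoplus_{i\geq j}\sHom(V_{\lambda_j},V_{\lambda_i})_M$. It satisfies $v(w_1)\geq n-c'$, and by \eqref{block} also $v(\theta w_1)\geq v(w_1)+n-c'$. For $n$ large, Lemma \ref{estimate} forces $w_1=0$.

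The \v Cech part of \eqref{block} says that on each overlap the two components of $w$ differ by an invertible factor. So $w=0$ by Lemma \ref{ident} and the connectedness of $\Delta$. Then $x=p'xp$ is closed, and it vanishes by \eqref{nohom}. This means that $g_1p$ is defined over $\fo$. Hence so is $\alpha p=\beta_1g_1p$. \epf

\subsection{End of the proof}

\noindent\textit{Proof of Proposition \ref{descent}:} Apply Lemma \ref{approx} to $\alpha$, with $n$ large. We get $C_0\subset A$ and elements $\beta$, $g$, $a$. It is enough to show that $g$ is defined over a finitely generated subalgebra, since its inverse is given by a geometric series.

Suppose that $\Delta$ is positive. The image of $\alpha$ in $\cB^0(A/C_0)$ is a section along $\Delta$ of order at least $n$. It vanishes by Proposition \ref{positive}. So $\alpha$ and $g$ are defined over $C_0$.

Suppose that $\Delta$ is not positive, and take $n\geq n_1$. Let $\Sigma\subset\Spec C_0$ be the set of points over whose residue field $a$ has a solution. It contains the image of $\Spec A$. Let $\fp\in\Sigma$, with solution $g_\fp$. Apply Proposition \ref{spread} to $C_0/\fp$ and $\beta g_\fp$, and let $C'$ be the resulting domain. Every non-generic point of $\Spec C'$ is the center of a discrete valuation ring $\fo$ of its function field. The solution $g_\fp$ is defined over $\fo$, so it specializes to a solution over the residue field of $\fo$. Thus the image of $\Spec C'$ lies in $\Sigma$. By Chevalley's theorem this image is a constructible set, and it contains $\fp$.

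The space $\Spec A$ is compact for the constructible topology. So its image lies in a finite union $\Sigma'\subset\Sigma$ of these constructible sets. The complement of $\Sigma'$ is constructible and has empty preimage in $\Spec A$. It therefore has empty preimage in $\Spec C_1$ for some finitely generated subalgebra $C_1$ with $C_0\subset C_1\subset A$.

Now Lemma \ref{formal} applies to $a$ over $C_1$. The image $w$ of $g-1$ in $\cA^0(A/C_1)$ satisfies $\delta w+aw=0$ and $v(w)\geq m_0$. So $w=0$, and $g$ is defined over $C_1$. \epf

\noindent\textit{Proof of Theorem \ref{T2}:} Put $F=\Vect^\nabla_V(X)$ and assume that $V$ is Fredholm. By Theorem \ref{T1} and Lemma \ref{fredE}, the relative cotangent complex of $F$ is perfect. A map of connective cdga is locally of finite presentation if and only if it is finitely presented on $\pi_0$ and has a perfect cotangent complex \cite[Theorem 7.4.3.18]{lu}. So we may assume that $B$ is discrete and noetherian, and we must show that $t_0F$ is locally of finite type. This can be checked after a finite extension of $k$, and separately on the components of $X$. We may thus assume that the conventions of Section 4 hold.

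Let $\Spec A\to t_0F$ be \'etale, and let $(E,\alpha)$ be the corresponding point. The flat bundle $E$ is defined over a finitely generated $B$-subalgebra of $A$. Apply Proposition \ref{descent} over this subalgebra, to each connected component of $D$. We find that $\Spec A\to t_0F$ factors through $\Spec A_0$, with $A_0$ of finite type over $B$. Since $t_0F$ is separated, $\Spec A$ is closed in $\Spec A\times_{t_0F}\Spec A_0$, which is \'etale over $\Spec A_0$. So $A$ is of finite type over $B$. This proves (1).

For (2), the bundle $E$ defines a section of $F\to\Spec B$. If $F$ is locally of finite presentation, its relative cotangent complex along this section is perfect. By Theorem \ref{T1}, $\HH_{DR}(X,\End E)$ is then perfect. The other implications are Lemma \ref{fredE} and (1). \epf

\begin{cor}\label{field}
\begin{enumerate}
\item[(1)] Let $\mathcal Z\to\Vect^\nabla(\fb X)$ be a map from a derived Artin stack. Then $\mathcal Z\times_{\Vect^\nabla(\fb X)}\Vect^\nabla(X)$ is a derived Artin stack. It is locally of finite presentation over $k$ if $\mathcal Z$ is and the family on $\mathcal Z$ is Fredholm.
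\item[(2)] The fiber of $\Res$ over any field valued point is a separated derived algebraic space, locally of finite presentation over that field.
\end{enumerate}
\end{cor}

\pf For (1), apply Theorems \ref{T1} and \ref{T2} on an atlas of $\mathcal Z$. For (2) we may assume that the fiber is non-empty and, after extending the field, that $V\simeq\Res(E)$. The de Rham cohomology of a flat bundle over a field is finite dimensional, so Theorem \ref{T2}(2) applies. \epf

\subsection{Two examples}\label{examples}

Take $X=\mathbb A^1$ with coordinate $x$, and put $t=x^{-1}$ and $B=k[\lambda]$.

\medskip\noindent\textbf{Finite presentation can fail.} Let $E=(\OO,d)\oplus(\OO,d+\lambda\,dx)$ and $V=\Res(E)$. The module $H^1_{DR}(X,\End E)$ has as a direct summand the cokernel of $\partial_x+\lambda$ on $B[x]$. This cokernel is generated by the $x^n$, with relations $\lambda x^n=-nx^{n-1}$ for $n\geq0$. It is isomorphic to $k[\lambda^{\pm1}]/k[\lambda]$, which is not finitely generated. By Theorem \ref{T1}, $H^1_{DR}(X,\End E)$ is the module of relative differentials of $\Vect^\nabla_V(X)$ along the section $E$. So this algebraic space is not even locally of finite type over $B$, although all its fibers are.

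\medskip\noindent\textbf{Quasi-compactness can fail for Fredholm families.} Let $V$ be the trivial line bundle with connection $d+\lambda\,dt/t$. It is Fredholm because $\End V$ is trivial. Over a field, a flat line bundle on $\mathbb A^1$ has the form $d+df$ with $f$ a polynomial. Its restriction is isomorphic to $V$ if and only if $f$ is constant and $\lambda\in\mathbb Z$. So the image of $\Vect^\nabla_V(X)$ in $\Spec B$ is $\mathbb Z$. This set is dense and misses the generic point, so the morphism to $\Spec B$ is not quasi-compact.

\begin{thebibliography}{He-Po-Ve}

\bibitem[An-Po]{ap} Ant\'onio, Jorge; Porta, Mauro \emph{Derived non-archimedean analytic Hilbert space.} arXiv:1906.07044.

\bibitem[Bh]{bh} Bhatt, Bhargav \emph{Algebraization and Tannaka duality.} Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem[Bu-Wa]{bw} Budur, Nero; Wang, Botong \emph{Cohomology jump loci of differential graded Lie algebras.} Compos. Math. \textbf{151} (2015), 1499--1528.

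\bibitem[Dr]{dr} Drinfeld, Vladimir \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction.} The unity of mathematics, Progr. Math. \textbf{244} (2006), 263--304.

\bibitem[Fe]{fh} Fernandez Herrero, Andres \emph{On the quasicompactness of the moduli stack of logarithmic $G$-connections over a curve.} arXiv:2002.11832.

\bibitem[Ha]{ha} Hartshorne, Robin \emph{Cohomological dimension of algebraic varieties.} Ann. of Math. \textbf{88} (1968), 403--450.

\bibitem[He-Po-Ve]{hpv} Hennion, Benjamin; Porta, Mauro; Vezzosi, Gabriele \emph{Formal gluing along non-linear flags.} arXiv:1607.04503.

\bibitem[Ho-Ro]{hr} Hochster, Melvin; Roberts, Joel \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay.} Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Ka]{ka} Kashiwara, Masaki \emph{Quasi-unipotent constructible sheaves.} J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 757--773.

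\bibitem[Ke1]{ke1} Kedlaya, Kiran \emph{Good formal structures for flat meromorphic connections, I: surfaces.} Duke Math. J. \textbf{154} (2010), 343--418.

\bibitem[Ke2]{ke2} Kedlaya, Kiran \emph{Good formal structures for flat meromorphic connections, II: excellent schemes.} J. Amer. Math. Soc. \textbf{24} (2011), 183--229.

\bibitem[Kl]{kl} Kleiman, Steven \emph{On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety.} Proc. Amer. Math. Soc. \textbf{18} (1967), 940--944.

\bibitem[Le]{le} Levelt, A. H. M. \emph{Jordan decomposition for a class of singular differential operators.} Ark. Mat. \textbf{13} (1975), 1--27.

\bibitem[Lu]{lu} Lurie, Jacob \emph{Higher Algebra.} Version of September 2017.

\bibitem[Mo1]{mo1} Mochizuki, Takuro \emph{Wild harmonic bundles and wild pure twistor $D$-modules.} Ast\'erisque \textbf{340} (2011).

\bibitem[Mo2]{mo2} Mochizuki, Takuro \emph{Algebraic integrable connections with bounded irregularity.} arXiv:2603.02750.

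\bibitem[Ne]{ne} Neeman, Amnon \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability.} J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Pa-To1]{ptbetti} Pantev, Tony; To\"en, Bertrand \emph{Poisson geometry of the moduli of local systems on smooth varieties.} arXiv:1809.03536.

\bibitem[Pa-To2]{pt} Pantev, Tony; To\"en, Bertrand \emph{Moduli of flat connections on smooth varieties.} arXiv:1905.12124.

\bibitem[Ra]{ra} Raskin, Sam \emph{On the notion of spectral decomposition in local geometric Langlands.} arXiv:1511.01378.

\bibitem[Th-Tr]{tt} Thomason, Robert; Trobaugh, Thomas \emph{Higher algebraic $K$-theory of schemes and of derived categories.} The Grothendieck Festschrift III, Progr. Math. \textbf{88} (1990), 247--435.

\bibitem[To-Va]{tv} To\"en, Bertrand; Vaqui\'e, Michel \emph{Moduli of objects in dg-categories.} Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.

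\bibitem[To-Ve]{hag} To\"en, Bertrand; Vezzosi, Gabriele \emph{Homotopical algebraic geometry II: geometric stacks and applications.} Mem. Amer. Math. Soc. \textbf{193} (2008), no. 902.

\end{thebibliography}
\end{document}
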